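\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tL}{\widetilde L}

\begin{document}

\title{Global Regularity of 2D Inviscid MHD Equations with Magnetic Diffusion: the Optimal Range of Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2D inviscid magnetohydrodynamic equations with magnetic diffusion $\Lambda^{2\beta}b$, $\beta>1$. For every $s>2$ we find all $\sigma$ such that all data in $H^s\times H^\sigma$ have a global solution in that space. For every other $\sigma$, even local existence fails. We also prove global existence and uniqueness for bounded vorticity and bounded magnetic field, for all diffusions with symbol $|\xi|^2g(|\xi|)$ satisfying a Dini condition, and we show that this condition is necessary. For $1<\beta<2$ and an integrable initial magnetic field, the vorticity is bounded uniformly in time.
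\end{abstract}

\section{Introduction}

We consider the Cauchy problem in $\R^2$ for the inviscid magnetohydrodynamic system
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u=-\nabla p+b\cdot\nabla b,\\
b_t+u\cdot\nabla b=b\cdot\nabla u-\cL b,\\
\nabla\cdot u=\nabla\cdot b=0,\\
u(x,0)=u_0(x),\quad b(x,0)=b_0(x).
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $p$. The data are always divergence free. We write $\omega=\partial_1u_2-\partial_2u_1$ for the vorticity and $j=\partial_1b_2-\partial_2b_1$ for the current. The diffusion $\cL$ is the Fourier multiplier with symbol $\mu(|\xi|)=|\xi|^2g(|\xi|)$, where throughout
\begin{equation}\label{g}
g\in C^2(0,\infty)\ \text{is positive and nondecreasing},\qquad r|g'(r)|+r^2|g''(r)|\le Cg(r).
\end{equation}
The main example is $\cL=\Lambda^{2\beta}=(-\Delta)^\beta$ with $\beta\ge1$.

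For $\cL=\Lambda^{2\beta}$, global regularity was proved for $\beta>2$ by Tran, Yu and Zhai \cite{TYZ}, and for $\beta>\frac32$ in \cite{JZ1,Ya,YB}. Jiu and Zhao \cite{JZ} reached $\beta>1$ for $(u_0,b_0)\in H^s\times H^s$ with $s>\max\{2,\beta\}$. Cao, Wu and Yuan \cite{CWY} did so independently for $s>2$ and $\nabla j_0\in L^\infty$. Ag\'elas \cite{A1} then treated $g(r)=\log^\kappa(e+r^2)$, $\kappa>1$. The most general result we know is due to Ye \cite{Ye}. It covers data in $H^s\times H^s$, $s>2$, under \eqref{g} and the Dini condition
\begin{equation}\label{dini}
\int_1^\infty\frac{\mathrm dr}{rg(r)}<\infty .
\end{equation}
In \cite{JZ,CWY,Ye} the field $b_0$ is at least as regular as $u_0$, and the vorticity bound depends on time in an unspecified way. The case $\beta=1$ is open for smooth data; see \cite{A2,WZZ,Zh} for continuation criteria.

Our aim is to find out how much regularity of the data these theorems need. We use Duhamel's formula for $b$, as in \cite{JZ,Ye}, but we omit the intermediate $H^1$ and $L^p$ estimates, which are not available for rough $b_0$. Instead we estimate $b_1u_2-b_2u_1$ in the Zygmund class. This bounds $\|\omega\|_{L^\infty}$ directly from the energy, without Gronwall's inequality (Lemma \ref{key}).

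A \emph{solution} on $[0,T]$ is a pair $u,b\in L^2((0,T)\times\R^2)$ satisfying \eqref{eq} in the sense of distributions, with the nonlinear terms in divergence form and the pressure removed by the Leray projector. Such a pair is continuous in time with values in some negative Sobolev space. We call it a \emph{Yudovich solution} if also $u\in L^\infty(0,T;L^2)$ and $\omega\in L^\infty(0,T;L^2\cap L^\infty)$. Our results are the following.

\begin{theorem}\label{t1}
Let $\cL=\Lambda^{2\beta}$ with $\beta>1$, and let $s>2$, $\sigma\in\R$.

\emph{(i)} Suppose that
\begin{equation}\label{range}
\max\Big\{s+1-2\beta,\ \frac s2+1-\beta\Big\}\le\sigma\le s-1+2\beta,\qquad (s,\sigma)\ne(2\beta,1).
\end{equation}
Then for every $(u_0,b_0)\in H^s\times H^\sigma$ and $T>0$, \eqref{eq} has a unique Yudovich solution, and
\[
(u,b)\in C([0,T];H^s\times H^\sigma).
\]
If $\sigma\le s+\beta-1$, then also $b\in L^2(0,T;H^{\sigma+\beta})$.

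\emph{(ii)} If \eqref{range} fails, there is $(u_0,b_0)\in H^s\times H^\sigma$ for which \eqref{eq} has no solution in $L^\infty(0,T;H^s\times H^\sigma)$, however small $T>0$ is.
\end{theorem}

For rougher velocities and general $g$, let $S_q$ be the usual smooth cut-off to frequencies $|\xi|\lesssim2^q$, and define a space $X$ by
\[
\|f\|_X^2=\sum_{q\ge0}\frac{\|S_qf\|_{L^\infty}^2}{g(2^q)} .
\]
Under \eqref{dini} we have $L^\infty\subset X$. For $\cL=\Lambda^{2\beta}$, $\beta>1$, we have $X=B^{1-\beta}_{\infty,2}\supset H^{2-\beta}$.

\begin{theorem}\label{t2}
\emph{(i)} Assume \eqref{dini}. Let $u_0\in L^2$, $\omega_0\in L^2\cap L^\infty$ and $b_0\in L^2\cap X$. Then for every $T>0$, \eqref{eq} has a unique Yudovich solution. It satisfies $b\in L^2(0,T;L^\infty)$ and $\nabla b\in L^1(0,T;L^\infty)$.

\emph{(ii)} There is a field $b_0\in L^2\cap L^\infty$ such that, whenever \eqref{dini} fails, \eqref{eq} has no Yudovich solution with data $(0,b_0)$ on any interval $[0,T]$. This applies in particular to $\cL=-\Delta$.
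\end{theorem}

\begin{theorem}\label{t3}
Let $(u,b)$ be the solution of Theorem \ref{t2}(i).

\emph{(i)} If $\int_0^1 r\,g(r)^{-1}\dd r<\infty$ and $b_0\in\dot H^{-1}$, then $\sup_{t\ge0}\|\omega(t)\|_{L^\infty}<\infty$. If moreover $u_0,b_0\in H^s$ with $s>2$, then $\|(u,b)(t)\|_{H^s}\le\exp\exp(C(1+t))$.

\emph{(ii)} If $\cL=\Lambda^{2\beta}$, then with no further assumption $\|\omega(t)\|_{L^\infty}\le C(1+t)^\gamma$. Here $\gamma=1/\beta$ if $1<\beta<3$, and $\gamma$ is any number larger than $1-2/\beta$ if $\beta\ge3$.
\end{theorem}

\begin{remark}
The theorem of \cite{JZ} is the case $\sigma=s>\max\{2,\beta\}$ of Theorem \ref{t1}. The range \eqref{range} allows $b_0\in H^1$ when $2<s<2\beta$, and any $b_0\in L^2$ when $2<s\le2\beta-2$. One cannot take $s=2$, since $b=0$ gives the Euler equations \cite{BL}. Unequal Sobolev indices have been studied for the viscous non-resistive system; see \cite{CNY,W}.
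\end{remark}

\begin{remark}
Theorem \ref{t2}(i) covers every diffusion in \cite{Ye}, and admits vortex patches together with current sheets. It is an analogue of the theorem of Danchin and Paicu \cite{DP} for the Boussinesq system. For $\beta=1$, Wu and Zhao \cite{WZ} proved mild ill-posedness in $L^\infty$ near a constant magnetic field, in the sense of \cite{EM}. Part (ii) gives non-existence, by a different mechanism. Its datum is not smooth, and we do not settle the case $\beta=1$ for smooth data.
\end{remark}

\begin{remark}
Theorem \ref{t3}(i) applies to $\Lambda^{2\beta}$ for $1<\beta<2$, to $-\Delta+\Lambda^{2\beta}$ for all $\beta>1$, and to the operator of \cite{A1}. A divergence free field in $L^1(\R^2)$ lies in $\dot H^{-1}$, by the Sobolev inequality for its stream function. The two bounds have the same form as for the Euler equations; see \cite{CZ} for double exponential growth of planar Euler flows.
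\end{remark}

\section{Preliminaries}

We write $\|\cdot\|_p=\|\cdot\|_{L^p}$, $L^p_TZ=L^p(0,T;Z)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $v\times w=v_1w_2-v_2w_1$. We use the nonhomogeneous Littlewood--Paley blocks $\Delta_q$, $q\ge-1$, the sums $S_q=\sum_{k<q}\Delta_k$, and Bernstein's inequalities, as in \cite{BCD}. The Zygmund and Chemin--Lerner norms are
\[
\|f\|_*=\sup_q2^q\|\Delta_qf\|_\infty,\qquad
\|f\|_{\tL^p_TH^\theta}=\big\|2^{q\theta}\|\Delta_qf\|_{L^p_TL^2}\big\|_{\ell^2}.
\]
The identity $f_1f_2=\sum_k(S_{k+1}f_1\,\Delta_kf_2+\Delta_kf_1\,S_kf_2)$ gives
\begin{equation}\label{prod}
\|\Delta_q(f_1f_2)\|_p\le C\sum_{k\ge q-3}\big(\|S_{k+1}f_1\|_\infty\|\Delta_kf_2\|_p+\|S_kf_2\|_\infty\|\Delta_kf_1\|_p\big).
\end{equation}
Hence $\|f_1f_2\|\le C(\|f_1\|_\infty\|f_2\|+\|f_2\|_\infty\|f_1\|)$ in the norm $\|\cdot\|_*$ and in $H^\theta$, $\theta>0$. The same holds in $\tL^p_TH^\theta$, with H\"older's inequality in time.

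Put $g_q=g(2^q)$, $\mu_q=4^qg_q$ and $\varepsilon_Q=\sum_{q\ge Q}g_q^{-1}$. By \eqref{g}, $g_q\le g_{q+1}\le Cg_q$. Condition \eqref{dini} means that $\varepsilon_0<\infty$. We begin with the linear equation $f_t+\cL f=0$.

\begin{lemma}\label{ker}
For $1\le p\le\infty$, $q\ge0$ and $t>0$,
\[
\|e^{-t\cL}\Delta_qf\|_p\le Ce^{-ct\mu_q}\|\Delta_qf\|_p,\qquad \|e^{-t\cL}f\|_p\le C\|f\|_p .
\]
For $t\le1$ and $k=1,2$, we have $\|\nabla^ke^{-t\cL}f\|_p\le Ct^{-k/2}\|f\|_p$.
\end{lemma}

\begin{proof}
The $L^1$ norm of a kernel is bounded by the $H^2$ norm of any dilate of its symbol. Let $\chi$ be smooth and supported in an annulus. By \eqref{g}, for all $q\in\mathbb Z$,
\[
\|\chi(\xi)e^{-t\mu(2^q|\xi|)}\|_{H^2}\le Ce^{-ct\mu_q},\qquad
\|\chi(\xi)(e^{-t\mu(2^q|\xi|)}-1)\|_{H^2}\le Ct\mu_q .
\]
This gives the first estimate. For the second, take $Q\in\mathbb Z$ with $t\mu_{Q-1}\le1<t\mu_Q$ and write, with homogeneous blocks,
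\[
e^{-t\cL}=\dot S_Q+\sum_{q<Q}(e^{-t\cL}-1)\dot\Delta_q+\sum_{q\ge Q}e^{-t\cL}\dot\Delta_q .
\]
Both series are bounded uniformly in $t$ because $\mu_{q+1}\ge4\mu_q$. The last estimate follows by summing over the blocks, since $\mu_q\ge g_04^q$ for $q\ge0$.
\end{proof}

Set $E=b\times u$. Since $\Delta b=\nabla^\perp j$, the system \eqref{eq} gives
\begin{equation}\label{om}
b_t+\cL b=\nabla^\perp E,\qquad \omega_t+u\cdot\nabla\omega=b\cdot\nabla j=b\times\Delta b .
\end{equation}
We always split
\begin{equation}\label{duh}
b=h+z,\qquad h=e^{-t\cL}b_0,\qquad z=\int_0^te^{-(t-\tau)\cL}\nabla^\perp E(\tau)\dd\tau .
\end{equation}
Lemma \ref{ker} and the energy method give, for $q\ge0$ and $k=0,1$,
\begin{gather}
\|\Delta_qz(t)\|_\infty\le C\int_0^te^{-c\mu_q(t-\tau)}\|E(\tau)\|_*\dd\tau,\label{zq}\\
\|z\|_{L^\infty_TH^k}+\|z\|_{L^2_TH^{k+1}}\le C_T\|E\|_{L^2_TH^k}.\label{z2}
\end{gather}

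\begin{lemma}\label{free}
Assume \eqref{dini}. For $p\in\{2,\infty\}$ and $Q\ge0$ put
\[
K_p^2=\sum_{q\ge0}g_q^{-1}\|\Delta_qb_0\|_p^2,\qquad H_{p,Q}(t)=\sum_{q\ge Q}4^q\|\Delta_qh(t)\|_p .
\]
Then $K_2\le C\|b_0\|_2$, $K_\infty\le C\|b_0\|_X$, and
\begin{gather*}
\int_0^\infty\sup_{q\ge0}4^q\|\Delta_qh\|_\infty^2\dd t\le CK_\infty^2,\qquad
\int_0^\infty H_{p,Q}\dd t\le C\varepsilon_Q^{1/2}K_p,\\
\int_0^\infty\|h\|_\infty H_{p,0}\dd t\le C\|b_0\|_XK_p .
\end{gather*}
\end{lemma}

\begin{proof}
The bound on $K_2$ is clear, and that on $K_\infty$ follows from $\Delta_q=S_{q+1}-S_q$. The first two integrals are estimated by Lemma \ref{ker} and the Cauchy--Schwarz inequality. For the third, write $b_0=S_qb_0+\sum_{k\ge q}\Delta_kb_0$. As $g_k\ge g_q$ for $k\ge q$, Lemma \ref{ker} gives
\[
4^q\int_0^\infty e^{-ct\mu_q}\|h\|_\infty\dd t\le
\frac C{g_q^{1/2}}\bigg[\frac{\|S_qb_0\|_\infty}{g_q^{1/2}}+\sum_{k\ge q}4^{q-k}\frac{\|\Delta_kb_0\|_\infty}{g_k^{1/2}}\bigg].
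\]
The bracket has $\ell^2$ norm at most $C\|b_0\|_X$. Multiply by $\|\Delta_qb_0\|_p$ and sum over $q$.
\end{proof}

The next lemma is the main estimate. A solution is called smooth if it is continuous in time with values in every $H^m$.

\begin{lemma}\label{key}
Assume \eqref{dini}, and let $(u,b)$ be a smooth solution on $[0,T]$. Put
\begin{gather*}
A=1+\|u\|_{L^\infty_TL^2}+\|S_0b\|_{L^\infty_TL^2}+\|b_0\|_X,\qquad B=1+\|b\|_{L^2_TL^\infty},\\
W=A+\|\omega_0\|_\infty+\int_0^T\|b\|_\infty\|\Delta b\|_\infty\dd t .
\end{gather*}
There are $c_0,C>0$, depending only on $g$, such that if $Q\ge0$ and $\varepsilon_QA^4B^2\le c_0$, then
\begin{equation}\label{W}
\|\omega\|_{L^\infty_TL^\infty}\le W\le2\|\omega_0\|_\infty+CA^2+2B\|\Delta S_Qb\|_{L^2_TL^\infty}.
\end{equation}
In particular, $W$ is bounded in terms of $\|\omega_0\|_\infty$, $A$ and $B$, independently of $T$. Moreover,
\begin{equation}\label{gradb}
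\|b(t)\|_\infty\le C\big(\|h(t)\|_\infty+ABW\big),\qquad \|\nabla b\|_{L^1_TL^\infty}\le C(1+T)^{1/2}ABW .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{om}, $\|\omega\|_\infty\le W$. Hence $\|u\|_*\le CW$, and $\|u\|_\infty\le C(2^PA+2^{-P}W)$ for every integer $P\ge0$. Optimizing in $P$ gives $\|u\|_\infty\le C(AW)^{1/2}$.

Let $Y=(\int_0^T\|E\|_*^2\dd t)^{1/2}$. By \eqref{zq} and Young's inequality, for $q\ge0$,
\begin{equation}\label{zY}
\|\Delta_qz\|_{L^2_TL^\infty}\le C\mu_q^{-1}Y,\qquad \|\Delta_qz\|_{L^\infty_TL^\infty}\le C\mu_q^{-1/2}Y .
\end{equation}
We bound the blocks of $b$ with $q<P$ by $C\|b\|_\infty$, and the others by Lemma \ref{free} and \eqref{zY}. This gives
\[
\Big(\int_0^T\|b\|_*^2\dd t\Big)^{1/2}\le C(2^PB+A+2^{-P}Y).
\]
The product estimate now yields
\[
Y\le CBW+C(AW)^{1/2}(2^PB+A+2^{-P}Y).
\]
Take $2^P$ comparable to a large multiple of $(AW)^{1/2}$, so that the last term is absorbed. Since $A\le W$, we obtain
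\begin{equation}\label{Y}
Y\le CABW .
\end{equation}
Both bounds in \eqref{gradb} follow from $b=S_0b+(1-S_0)h+\sum_{q\ge0}\Delta_qz$, together with \eqref{zY}, \eqref{Y} and Lemma \ref{free}.

Finally, we have
\[
\|\Delta b\|_\infty\le\|\Delta S_Qb\|_\infty+C\sum_{q\ge Q}4^q\|\Delta_qz\|_\infty+CH_{\infty,Q}.
\]
Multiply by $\|b\|_\infty$ and integrate in time. By \eqref{zY}, the second term contributes at most $C\varepsilon_QBY$. By \eqref{gradb} and Lemma \ref{free}, the third contributes at most $CA^2+C\varepsilon_Q^{1/2}A^2BW$. Therefore
\[
W\le\|\omega_0\|_\infty+CA^2+B\|\Delta S_Qb\|_{L^2_TL^\infty}+C\big(\varepsilon_QAB^2+\varepsilon_Q^{1/2}A^2B\big)W .
\]
For small $c_0$ this is \eqref{W}. The bound independent of $T$ follows because $\varepsilon_Q\to0$ and $\|\Delta S_Qb\|_{L^2_TL^\infty}\le C4^QB$.
\end{proof}

We recall the classical local theory (see \cite[Section 3]{Ye} and \cite{BCD}). Data in $\bigcap_mH^m$ have a smooth solution, which continues as long as its $H^3$ norm stays bounded. For $s>2$,
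\begin{gather}
\frac{\mathrm d}{\mathrm dt}\|(u,b)\|_{H^s}\le C(\|\nabla u\|_\infty+\|\nabla b\|_\infty)\|(u,b)\|_{H^s},\label{Hs}\\
\|\nabla u\|_\infty\le C(1+\|u\|_2+\|\omega\|_\infty)\log(e+\|u\|_{H^s}),\label{log}\\
\|(u,b)(t)\|_2^2+2\int_0^t\|\cL^{1/2}b\|_2^2\dd\tau=\|(u_0,b_0)\|_2^2 .\label{en}
\end{gather}
Under \eqref{dini}, $(1+\mu(|\xi|))^{-1}$ is integrable, so $\|b\|_\infty\le C(\|b\|_2+\|\cL^{1/2}b\|_2)$. Thus \eqref{en} bounds $A$ and $B$ in terms of $T$, $\|(u_0,b_0)\|_2$ and $\|b_0\|_X$. By Lemma \ref{key}, \eqref{Hs} and \eqref{log}, smooth solutions are then global.

Uniqueness follows from the argument of Yudovich \cite{Yu}, and does not need \eqref{dini}.

\begin{lemma}\label{uniq}
Let $(u,b)$ be a Yudovich solution with $b\in L^2_TL^\infty$ and $\nabla b\in L^1_TL^\infty$. Then it is the only Yudovich solution with its data.
\end{lemma}

\begin{proof}
Let $(u',b')$ be another one, and put $v=u'-u$, $w=b'-b$. The velocities are bounded, and
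\[
w_t+\cL w=\nabla^\perp(b\times v+w\times u'),\qquad w(0)=0 .
\]
As in \eqref{z2}, $w\in L^\infty_TL^2\cap L^2_TH^1$, and $w$ satisfies its energy identity. Also
\[
v_t+u'\cdot\nabla v+v\cdot\nabla u+\nabla\pi=b\cdot\nabla w+w\cdot\nabla b+w\cdot\nabla w .
\]
Thus $v_t\in L^1_T(L^2+L^{4/3})$, and we may test with $v$. Let $y=\|v\|_2^2+\|w\|_2^2$. Using $\mu(r)\ge g_0(r^2-1)$, we get
\[
\tfrac12y'+g_0\|\nabla w\|_2^2\le C(1+\|\nabla b\|_\infty)y+C(1+\|b\|_\infty)y^{1/2}\|\nabla w\|_2+\int|\nabla u||v|^2\dd x .
\]
For $2\le p<\infty$ we have $\|\nabla u\|_p\le Cp$, so the last integral is at most $Cp\,y^{1-1/p}$. Hence $y'\le m(t)y+Cp\,y^{1-1/p}$, where $m\in L^1(0,T)$ and $C$ do not depend on $p$. It follows that $y(t)\le e^{\|m\|_{L^1}}(Ct)^p$. Letting $p\to\infty$ gives $y=0$ for $Ct<1$, and we iterate.
\end{proof}

Our counterexamples use the following field. Let $\chi\in C_c^\infty(1,2)$ be nonnegative and nonzero, and set
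\[
\widehat\phi(\xi)=\chi(|\xi|)\,|\xi|^{-2}(\xi_2^2,-\xi_1\xi_2).
\]
Then $\phi$ is a real, even, divergence free Schwartz field. We normalize $\chi$ so that $\phi(0)=e_1$. Integrating over the angle, we find a probability measure $\nu$ on $[1,2]$ such that
\begin{equation}\label{nu}
(m(\Lambda)\phi)(0)=\Big(\int m\dd\nu\Big)e_1\qquad\text{for every continuous function }m .
\end{equation}
Moreover, $\phi\cdot\nabla\phi$ is not a gradient. Indeed, in polar coordinates $\phi=\nabla^\perp a$ with $a=f(r)\sin\theta$ and $\Delta a=F(r)\sin\theta$. The curl of $\phi\cdot\nabla\phi$ is $r^{-1}(f'F-fF')\sin\theta\cos\theta$. If it vanished, analyticity would give $\Delta a=ca$ for a constant $c$, which is impossible for $0\ne a\in L^2$.

\section{The Proof of Theorem \ref{t1}}

In this section $\cL=\Lambda^{2\beta}$. Put
\[
\sigma_1=s+1-2\beta,\qquad \sigma_*=\max\Big\{\sigma_1,\frac{\sigma_1+1}2\Big\},\qquad s_0=\sigma_*+\beta=\max\Big\{s+1-\beta,\frac s2+1\Big\}.
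\]
Then $\sigma_*$ is the lower bound in \eqref{range}, and $2<s_0<s$. If $f_t+\cL f=F$ and $1\le p_1\le p\le\infty$, then Young's inequality on each block gives
\begin{equation}\label{CL}
\|f\|_{\tL^p_TH^{\theta+2\beta/p}}\le C_T\big(\|f(0)\|_{H^\theta}+\|F\|_{\tL^{p_1}_TH^{\theta-2\beta+2\beta/p_1}}\big).
\end{equation}
There are six steps. In Steps 1--4 we assume \eqref{range} and estimate a smooth solution. Constants there depend on the data only through $\|u_0\|_{H^s}+\|b_0\|_{H^\sigma}$, and may depend on $T$.

\medskip
Step 1: $\omega\in L^\infty_TL^\infty$.

By \eqref{CL}, $h$ is bounded in $L^2_TH^{s_0}\cap\tL^1_TH^{s+1}$. In particular, $h$ and $\nabla h$ are bounded in $L^2_T(L^2\cap L^\infty)$. The equations for $u$ and $z$ give
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|(u,z)\|_2^2+\|\Lambda^\beta z\|_2^2
&=\int\big((b\cdot\nabla h)\cdot u-(u\cdot\nabla h)\cdot z\big)\dd x\\
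&\le\|\nabla h\|_\infty(\|h\|_2+2\|z\|_2)\|u\|_2 .
\end{align*}
So $(u,z)$ is bounded in $L^\infty_TL^2$, and $z$ is bounded in $L^2_TH^\beta\subset L^2_TL^\infty$. Since $\sigma>2-\beta$, we also have $H^\sigma\subset X$. Hence $A$ and $B$ are bounded, and Lemma \ref{key} gives $\|\omega\|_\infty+\|u\|_\infty\le C$ on $[0,T]$.

\medskip
Step 2: $h\otimes h\in\tL^1_TH^{s+1}$.

We have $\|\Delta_kh\|_{L^1_TL^2}\le C2^{-2\beta k}\|\Delta_kb_0\|_2$. By Bernstein's inequality, $\|S_{k+1}h\|_\infty\le CN_k$, where $N_k$ equals $1$, $\sqrt{k+2}$ or $2^{k(1-\sigma)}$ according as $\sigma>1$, $\sigma=1$ or $\sigma<1$. Thus \eqref{prod} gives
\[
\|h\otimes h\|_{\tL^1_TH^{s+1}}\le C\sup_k2^{k(\sigma_1-\sigma)}N_k .
\]
In the three cases, \eqref{range} gives $\sigma\ge\sigma_1$, $\sigma>\sigma_1$ and $2\sigma\ge\sigma_1+1$ respectively. So the supremum is finite.

\medskip
Step 3: $u\in\tL^\infty_TH^s$.

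Let $U(t)=e+\|u\|_{\tL^\infty_tH^s}$ and $Z(t)=\|z\|_{\tL^\infty_tH^s}+\|z\|_{L^2_tH^{s+\beta}}$. As $s_0\ge s+1-\beta$, \eqref{CL} gives $Z(t)\le C\|E\|_{L^2_tH^{s_0}}$. As $s_0<s$, Step 1 gives
\[
\|E\|_{H^{s_0}}\le C\big(\|b\|_\infty U+\|h\|_{H^{s_0}}+Z\big).
\]
By Gronwall's inequality,
\begin{equation}\label{Z}
Z(t)^2\le C+C\int_0^t\|b\|_\infty^2U^2\dd\tau\le C+CU(t)\int_0^t\|b\|_\infty^2U\dd\tau .
\end{equation}
Next, by \eqref{prod} and Steps 1 and 2,
\begin{align*}
\|b\otimes b\|_{\tL^1_tH^{s+1}}&\le C+C\|(h,z)\|_{L^2_tL^\infty}\|z\|_{L^2_tH^{s+1}}+C\|z\|_{L^\infty_tL^\infty}\|h\|_{\tL^1_tH^{s+1}}\\
&\le C+CZ(t).
\end{align*}
We make an $L^2$ estimate on each $\Delta_qu$ and use the commutator bound \cite[Lemma 2.100]{BCD}
\[
\big\|2^{qs}\|[\Delta_q,u\cdot\nabla]u\|_2\big\|_{\ell^2}\le C\|\nabla u\|_\infty\|u\|_{H^s}.
\]
This gives $U(t)\le C+CZ(t)+C\int_0^t\|\nabla u\|_\infty U\dd\tau$. By \eqref{Z}, Young's inequality and \eqref{log},
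\[
U(t)\le C+C\int_0^t\big(\|b\|_\infty^2+\log U\big)U\dd\tau .
\]
Hence $U(T)+Z(T)\le C$.

\medskip
Step 4: end of the proof of (i).

By \eqref{CL}, $h$ is bounded in $\tL^\infty_TH^\sigma\cap L^2_TH^{\sigma+\beta}$. If $\sigma\le s$, Step 3 gives the same for $z$. If $\sigma>s$, then $u$, $b$ and therefore $E$ are bounded in $\tL^\infty_TH^s$. In that case \eqref{CL} with $p=p_1=\infty$ bounds $z$ in $\tL^\infty_TH^{s-1+2\beta}$. So $b$ is always bounded in $\tL^\infty_TH^\sigma\cap L^2_TH^{s_0}$, and also in $L^2_TH^{\sigma+\beta}$ if $\sigma\le s+\beta-1$.

For general data, apply these bounds to the smooth solutions with data $(S_nu_0,S_nb_0)$. Their time derivatives are bounded in $L^1_TH^{-m}$ for large $m$. By the Aubin--Lions lemma, a subsequence converges in $L^2_TL^2_{\rm loc}$ to a solution with the same bounds. Each dyadic block of the limit is continuous in time in $L^2$, so the $\tL^\infty_T$ bounds give continuity in $H^s\times H^\sigma$. Since $s_0>2$, Lemma \ref{uniq} gives uniqueness.

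\medskip
Step 5: non-existence for $\sigma>s-1+2\beta$.

Let $b_0\in C_c^\infty$ be divergence free and equal to $e_1$ on the unit disc. Let $u_0=\nabla^\perp\psi$, where $\psi\in H^{s+1}$ is radial, is supported in that disc, and lies in no $H^{s+1+\delta}$ with $\delta>0$. Then $E(0)=\partial_1\psi$ lies in no $H^{s+\delta}$.

Suppose that there is a solution in $L^\infty_T(H^s\times H^\sigma)$. Then $u_t,b_t\in L^\infty_TH^{s-1}$. Since $H^{s-1}$ is an algebra, $\|E(t)-E(0)\|_{H^{s-1}}\le Ct$. For large $q$, apply $\Delta_q$ to $b_t+\cL b=\nabla^\perp E$ and average over $0\le t\le2^{-2\beta q}$. We get
\[
\|\Delta_qE(0)\|_2\le C2^{-(\sigma+1-2\beta)q}+C2^{-(s-1+2\beta)q}.
\]
Both $\sigma+1-2\beta$ and $s-1+2\beta$ exceed $s$, which is a contradiction.

\medskip
Step 6: non-existence for $\sigma<\sigma_*$ and for $\sigma=\sigma_1=1$.

These are the remaining cases. As in \cite{BP}, we use lacunary data and isolate the quadratic interaction of the free evolution. Take $u_0=0$ and
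\[
b_0(x)=\sum_{n\ge1}\alpha_n\phi(\lambda_nx),\qquad \lambda_n=16^{n^2},\qquad \alpha_n=\kappa_n\lambda_n^{1-\sigma_*}.
\]
If $\sigma_1\ne1$, let $\kappa_n=n$. If $\sigma_1=1$, let $\kappa_n=1/k$ when $n=2^{k^2}$ with $k\ge1$, and $\kappa_n=1/n$ otherwise. In the latter case $(\kappa_n)\in\ell^2$, while $\kappa_n\sum_{m<n}\kappa_m$ is unbounded. In all cases $b_0\in H^\sigma$, and $b_0\in H^{\sigma_*-\delta}$ for every $\delta>0$.

Suppose that there is a solution with $u\in L^\infty_TH^s$. Fix $0<\delta<\min\{\beta-1,s_0-2\}$. Then $h\in L^2_TH^{s_0-\delta}\cap\tL^1_TH^{s+1-\delta}$. Regard \eqref{duh} as a fixed point equation for $b$, with $u$ given. By Lemma \ref{ker}, after reducing $T$ it is a contraction both in $L^2_TL^2$ and in $L^2_TH^{s_0-\delta}$. So $b$ and $E$ belong to the latter space. By \eqref{CL} and \eqref{duh},
\[
z\in L^2_TH^{s+1},\qquad \|z(t)\|_\infty\le C\|z(t)\|_{H^{s_0-\delta-1}}\le Ct^{1/2}.
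\]
Then \eqref{prod} gives
\begin{equation}\label{err}
\|\Delta_q(b\otimes b-h\otimes h)\|_{L^1_tL^2}\le C2^{-q(s+1)}(1+t^{1/2}2^{q\delta}).
\end{equation}

Let $\Phi(\cdot,\tau)=e^{-\tau\cL}\phi$. Neither $\partial_1\phi$ nor $\phi\cdot\nabla\phi$ is a gradient. So there are a divergence free Schwartz field $\zeta$, with $\widehat\zeta$ compactly supported away from $0$, and a small $\tau_0>0$ such that
\[
I_1=\int_0^{\tau_0}\langle\partial_1\Phi,\zeta\rangle\dd\tau\ne0,\qquad I_2=\int_0^{\tau_0}\langle\Phi\cdot\nabla\Phi,\zeta\rangle\dd\tau\ne0 .
\]
For large $n$, test the velocity equation with $\zeta_n=\lambda_n\zeta(\lambda_n\cdot)$ on $[0,t_n]$, where $t_n=\tau_0\lambda_n^{-2\beta}$. We have $\langle u(t_n),\zeta_n\rangle=O(\lambda_n^{-s})$, and $u\cdot\nabla u$ contributes $O(t_n\lambda_n^{1-s})$. Together with \eqref{err}, this shows that
\begin{equation}\label{J}
J_n=\lambda_n^s\int_0^{t_n}\langle h\cdot\nabla h,\zeta_n\rangle\dd t\quad\text{is bounded.}
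\end{equation}

We now compute $J_n$. Write $h=\sum_mh_m$ with $h_m=\alpha_m\Phi(\lambda_mx,\lambda_m^{2\beta}t)$. For large $n$, the Fourier supports show that $h_k\cdot\nabla h_m$ contributes only if $\max\{k,m\}=n$ or $k=m>n$. Since $2s_0\ge s+2$, the terms with $k=m>n$ add up to at most
\[
C\lambda_n^{s+2}\sum_{m>n}\int_0^\infty\|h_m\|_2^2\dd t\le C\lambda_n^{s+2}\sum_{m>n}\kappa_m^2\lambda_m^{-2s_0}=o(1).
\]
In the other terms, put $y=\lambda_nx$ and $\tau=\lambda_n^{2\beta}t$. For $m<n$ and $\epsilon=\lambda_m/\lambda_n$, we have $\Phi(\epsilon y,\epsilon^{2\beta}\tau)=e_1+O(\epsilon(1+|y|))$, and the $y$-gradient of this field is $O(\epsilon)$. Since $\epsilon\le\lambda_{n-1}/\lambda_n\to0$,
\[
J_n=\lambda_n^{\sigma_1-1}\alpha_n\Big((I_1+o(1))\sum_{m<n}\alpha_m+I_2\alpha_n\Big)+o(1).
\]
If $\sigma_1\ge1$, then $\sigma_*=\sigma_1$ and $\alpha_n\to0$. Hence $J_n=(I_1+o(1))\kappa_n\sum_{m<n}\alpha_m+o(1)$, which is unbounded. If $\sigma_1<1$, then $2\sigma_*=\sigma_1+1$ and $\sum_{m<n}\alpha_m=o(\alpha_n)$. Hence $J_n=(I_2+o(1))n^2$. Both cases contradict \eqref{J}. \qed

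\section{The Proof of Theorem \ref{t2}}

Step 1 proves (i), and Steps 2--4 prove (ii).

\medskip
Step 1: existence and uniqueness.

Consider the smooth solutions with data $(S_nu_0,S_nb_0)$. By \eqref{en} and Lemma \ref{key}, the quantities $A$, $B$, $W$, $\|u\|_{L^\infty_TL^\infty}$, $\|b\|_{L^2_TH^1}$ and $\|\nabla b\|_{L^1_TL^\infty}$ are bounded uniformly in $n$. It remains to bound $\|\omega\|_2$.

We have $\|\Delta h\|_2\le C+CH_{2,0}$. So \eqref{gradb} and Lemma \ref{free} give $\int_0^T\|b\|_\infty\|\Delta h\|_2\dd t\le C$. By \eqref{om} and \eqref{z2},
\[
\|\omega(t)\|_2\le C+B\|\Delta z\|_{L^2_tL^2}\le C+C\|E\|_{L^2_tH^1}\le C+C\Big(\int_0^t\|b\|_\infty^2\|\omega\|_2^2\dd\tau\Big)^{1/2}.
\]
Gronwall's inequality bounds $\|\omega\|_2$. We pass to the limit as in Step 4 of Section 3, keeping the bounds by Fatou's lemma. Lemma \ref{uniq} gives uniqueness.

\medskip
Step 2: the datum and its free evolution.

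Assume now that $\sum_{q\ge0}g_q^{-1}=\infty$. When $\cL=-\Delta$, the integral $\int h\times\Delta h\dd t=\int h\times h_t\dd t$ is twice the area swept out by the curve $t\mapsto h(x,t)$. We therefore choose $b_0$ so that this curve winds infinitely often at $x=0$. Let $R$ be the rotation by $\pi/2$, let now $\lambda_k=16^k$, and set
\[
b_0=\sum_{k\ge1}\phi_k,\qquad \phi_k(x)=R^k\phi(\lambda_kR^{-k}x).
\]
This field is even and divergence free. It is in $L^2$ because $\|\phi_k\|_2=C\lambda_k^{-1}$. It is bounded because the partial sums of $\sum R^ke_1$ are bounded, while $\phi_k(x)=R^ke_1+O(\lambda_k|x|)$ and $|\phi_k(x)|\le C(\lambda_k|x|)^{-1}$.

Put $h_k=e^{-t\cL}\phi_k$, $\gamma_l=\int g(\lambda_lr)^{-1}\dd\nu(r)$ and $\Gamma_N=\sum_{l=1}^N\gamma_l$. The sequences $\gamma_l$ and $g_q^{-1}$ are nonincreasing, and $\gamma_l\ge g_{4l+1}^{-1}$. Hence
\begin{equation}\label{Gam}
\sum_{q=0}^{24N}g_q^{-1}\le C(1+\Gamma_N),\qquad \Gamma_N\to\infty .
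\end{equation}
By \eqref{nu},
\[
-\int_0^\infty(h_k\times\Delta h_l)(0,t)\dd t=\sin\frac{(l-k)\pi}2\iint\frac1{g(\lambda_lr')}\,\frac{\mu(\lambda_lr')}{\mu(\lambda_kr)+\mu(\lambda_lr')}\dd\nu(r)\dd\nu(r').
\]
Let $k\ne l$. As $\mu(r)/r^2$ is nondecreasing, the double integral differs from $\gamma_l\mathbf 1_{k<l}$ by at most $4\cdot16^{-2|k-l|}\gamma_l$. Summed over $k$, these errors are less than $\gamma_l/8$. The sum $\sum_{k=1}^{l-1}\sin\frac{(l-k)\pi}2$ equals $1$ if $l\equiv2,3\pmod4$, and $0$ otherwise. Therefore
\begin{equation}\label{main}
-\sum_{l\le N}\int_0^\infty(h\times\Delta h_l)(0,t)\dd t\ \ge\sum_{\substack{l\le N\\ l\equiv2\ (\mathrm{mod}\ 4)}}\gamma_l-\frac{\Gamma_N}8\ \ge\ \frac{\Gamma_N}8-\frac{\gamma_1}4 .
\end{equation}

\medskip
Step 3: properties of a hypothetical solution.

Suppose that $(u,b)$ is a Yudovich solution on $[0,T]$, $T\le1$, with data $(0,b_0)$. Then $\|u\|_*$ is bounded. The constants $C$ below may depend on the solution, but they do not increase when $T$ is reduced.

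By Lemma \ref{ker} and \eqref{prod}, for small $T$ the equation \eqref{duh} for $b$ is a contraction in $L^2_TL^2$, and also in the norm $\sup_{t\le T}(\|b\|_2+\|b\|_\infty+t^{1/2}\|b\|_*)$. So this norm of $b$ is finite. Hence $\|E\|_\infty\le C$ and $\|E\|_*\le Ct^{-1/2}$. From Lemma \ref{ker} and \eqref{zq} we get
\begin{equation}\label{bds}
\begin{gathered}
\|z\|_\infty\le Ct^{1/2},\qquad \|\Delta_qz\|_\infty\le C\mu_q^{-1}t^{-1/2}\quad(q\ge-1),\\
\|\nabla h\|_\infty+\|\nabla b\|_\infty\le Ct^{-1/2},\qquad \|\Delta h\|_\infty\le Ct^{-1}.
\end{gathered}
\end{equation}
The pair $(-u(-x,t),b(-x,t))$ is a Yudovich solution with the same data. By Lemma \ref{uniq}, $u$ is odd. In particular, $|u(x,t)|\le C|x|^{1/2}$.

By \eqref{z2} we have $b\in L^2_TH^1$, hence $E\in L^2_TH^1$, and hence $z\in L^2_TH^2$. Also $\|\Delta h_l\|_{L^1_TL^2}\le C\lambda_l^{-1}$. Thus $b\times\Delta b\in L^1_TL^2$, and the vorticity equation in \eqref{om} holds in the sense of distributions.

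The velocity is bounded and log-Lipschitz. So it has a measure preserving flow $\Psi_t$, and for small $T$ we have $|\Psi_t^{-1}(x)-\Psi_t^{-1}(y)|\le C|x-y|^{1/2}$ when $|x-y|\le1$ (see \cite[Chapter 3]{BCD}). For a bounded divergence free field in $L^\infty_TH^1$, solutions of the transport equation in $L^\infty_TL^2$ are unique \cite{DL}. So $\omega$ is obtained by integrating $b\times\Delta b$ along $\Psi_t$.

Let $\eta=\lambda_N^{-1}$, and let $\rho_0$ be a standard nonnegative mollifier supported in $|x|\le\eta$. Then $\rho(t)=\rho_0\circ\Psi_t^{-1}$ is a probability density, and
\begin{equation}\label{id}
\int\omega(T)\rho(T)\dd x=\int_0^T\!\!\int\rho\,\big(h\times\Delta h+z\times\Delta h+b\times\Delta z\big)\dd x\dd t .
\end{equation}
We have $\|\rho\|_2\le C\eta^{-1}$ and $\|\rho\|_{C^{1/2}}\le C\eta^{-3}$. Since $|u|\le C|x|^{1/2}$, the support of $\rho(t)$ lies in $|x|\le C(\eta+t^2)$.

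\medskip
Step 4: the contradiction.

We estimate the three terms in \eqref{id}. By \eqref{bds}, the term with $z\times\Delta h$ is $O(1)$.

The field $\rho b$ is supported in a fixed ball, and its $C^{1/2}$ norm is at most $C\eta^{-3}t^{-1/4}$. As $\eta^{-3}=2^{12N}$ and $\|\rho b\|_1\le C$,
\[
\|\Delta_q(\rho b)\|_1\le Ct^{-1/4}\min\{1,2^{12N-q/2}\}.
\]
By \eqref{bds}, $\|\Delta\Delta_qz\|_\infty\le Cg_q^{-1}t^{-1/2}$. Only neighbouring blocks pair nontrivially, so \eqref{Gam} gives
\[
\Big|\int_0^T\!\!\int\rho\,b\times\Delta z\dd x\dd t\Big|\le CT^{1/4}(1+\Gamma_N).
\]

In the remaining term, write $\Delta h=\sum_l\Delta h_l$. The indices $l>N$ contribute at most $C\eta^{-1}\sum_{l>N}\lambda_l^{-1}\le C$. For $l\le N$ we use
\[
\|h\times\Delta h_l\|_\infty\le C\lambda_l^2e^{-ct\lambda_l^2},\qquad
\|\nabla(h\times\Delta h_l)\|_\infty\le C(t^{-1/2}+\lambda_l)\lambda_l^2e^{-ct\lambda_l^2}.
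\]
By the second bound and the support of $\rho$, replacing $h\times\Delta h_l$ by its value at $x=0$ costs at most $C(\eta\lambda_l+\lambda_l^{-3})$. These errors sum to $O(1)$. The first bound holds for all $t>0$, so extending the time integrals to $(0,\infty)$ costs in total a constant $C_T$ independent of $N$. Now \eqref{main} and \eqref{id} give
\[
\|\omega\|_{L^\infty_TL^\infty}\ge-\int\omega(T)\rho(T)\dd x\ge\Big(\frac18-CT^{1/4}\Big)\Gamma_N-C_T .
\]
Fix $T$ with $CT^{1/4}\le\frac1{16}$ and let $N\to\infty$. The right side tends to infinity, which is a contradiction. \qed

\section{The Proof of Theorem \ref{t3}}

It suffices to prove the bounds for the smooth solutions with data $(S_nu_0,S_nb_0)$, uniformly in $n$. By \eqref{en}, the quantity $A$ in Lemma \ref{key} is bounded independently of $T$.

\medskip
Step 1: proof of (i).

Write $b_0=\nabla^\perp a_0$ with $a_0\in L^2$, and let $a$ solve $a_t+\cL a=E$ with $a(0)=a_0$. Then $b=\nabla^\perp a$ and $E=-u\cdot\nabla a$. Hence $2\int_0^\infty\|\cL^{1/2}a\|_2^2\dd t\le\|a_0\|_2^2$. Together with \eqref{en}, this gives
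\[
\int_0^\infty\!\!\int(1+|\xi|^2)\,g(|\xi|)\,|\widehat b|^2\dd\xi\dd t\le C .
\]
By our two assumptions on $g$, the reciprocal of $(1+|\xi|^2)g(|\xi|)$ is integrable on $\R^2$. The Cauchy--Schwarz inequality gives $\int_0^\infty\|b\|_\infty^2\dd t\le C$. So $B$, and therefore $W$, is bounded independently of $T$. This proves the vorticity bound.

By \eqref{Hs} and \eqref{log}, the function $y=\log(e+\|(u,b)\|_{H^s})$ satisfies $y'\le Cy+C\|\nabla b\|_\infty$. With \eqref{gradb}, this gives $y(t)\le e^{C(1+t)}$.

\medskip
Step 2: proof of (ii).

Let $T\ge1$. From $\|b\|_\infty\le C\|b\|_2^{1-1/\beta}\|\Lambda^\beta b\|_2^{1/\beta}$ and \eqref{en} we get $B^2\le CT^{1-1/\beta}$. Since $\varepsilon_Q\le C2^{-(2\beta-2)Q}$, Lemma \ref{key} applies with some $Q$ such that $2^Q\le CT^{1/(2\beta)}$. Let $1<\theta\le\beta$ and $\theta<3$. By Bernstein's inequality, interpolation and \eqref{en},
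\[
\|\Delta S_Qb\|_{L^2_TL^\infty}\le C2^{(3-\theta)Q}\|\Lambda^\theta b\|_{L^2_TL^2}\le CT^{\frac{3-\theta}{2\beta}+\frac{\beta-\theta}{2\beta}} .
\]
Thus \eqref{W} gives $W\le CT^{1-(\theta-1)/\beta}$. We take $\theta=\beta$ if $\beta<3$, and $\theta$ close to $3$ otherwise. \qed

\begin{thebibliography}{99}\small

\bibitem{A1} L. Ag\'elas, Global regularity for logarithmically critical 2D MHD equations with zero viscosity, Monatsh. Math. 181 (2016), 245--266.

\bibitem{A2} L. Ag\'elas, Beyond the BKM criterion for the 2D resistive magnetohydrodynamic equations, Anal. PDE 11 (2018), 899--918.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.

\bibitem{BL} J. Bourgain, D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, Invent. Math. 201 (2015), 97--157.

\bibitem{BP} J. Bourgain, N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.

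\bibitem{CWY} C. Cao, J. Wu, B. Yuan, The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion, SIAM J. Math. Anal. 46 (2014), 588--602.

\bibitem{CNY} Q. Chen, Y. Nie, W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, arXiv:2404.14825.

\bibitem{CZ} X. Chen, Z. Zhang, Double exponential growth for the Euler equation on the whole plane, arXiv:2611.11705.

\bibitem{DP} R. Danchin, M. Paicu, Global well-posedness issues for the inviscid Boussinesq system with Yudovich's type data, Comm. Math. Phys. 290 (2009), 1--14.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{EM} T. M. Elgindi, N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, Arch. Ration. Mech. Anal. 235 (2020), 1979--2025.

\bibitem{JZ1} Q. Jiu, J. Zhao, A remark on global regularity of 2D generalized magnetohydrodynamic equations, J. Math. Anal. Appl. 412 (2014), 478--484.

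\bibitem{JZ} Q. Jiu, J. Zhao, Global regularity of 2D generalized MHD equations with magnetic diffusion, Z. Angew. Math. Phys. 66 (2015), 677--687; arXiv:1309.5819.

\bibitem{TYZ} C. V. Tran, X. Yu, Z. Zhai, On global regularity of 2D generalized magnetohydrodynamic equations, J. Differential Equations 254 (2013), 4194--4216.

\bibitem{W} Y. Wang, Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD, arXiv:2611.01124.

\bibitem{WZ} J. Wu, J. Zhao, Mild ill-posedness in $L^\infty$ for 2D resistive MHD equations near a background magnetic field, Int. Math. Res. Not. (2023).

\bibitem{WZZ} J. Wu, J. Zhao, D. Zhou, Localized and non-localized non-blowup criteria for the 2D resistive MHD equations, J. Differential Equations 453 (2026), 113835.

\bibitem{Ya} K. Yamazaki, Remarks on the global regularity of two-dimensional magnetohydrodynamics system with zero dissipation, Nonlinear Anal. 94 (2014), 194--205.

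\bibitem{Ye} Z. Ye, Remark on the global regularity of 2D MHD equations with almost Laplacian magnetic diffusion, J. Evol. Equ. 18 (2018); arXiv:2205.00688.

\bibitem{YB} B. Yuan, L. Bai, Remarks on global regularity of 2D generalized MHD equations, J. Math. Anal. Appl. 413 (2014), 633--640.

\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963), 1032--1066.

\bibitem{Zh} H. Zhang, Angular concentration at vorticity maxima in two-dimensional resistive MHD, arXiv:2612.42614.

\end{thebibliography}

\end{document}
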